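# Anisotropic inverse curvature flows without convexity or sign conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li proved that the flow $\partial_tX=(G(\nu,X)F^\beta-1)u\nu$ of convex hypersurfaces exists for all time if $G$ satisfies a strict convexity condition in $\nu$, and that it subconverges if the initial speed has a sign. We remove the convexity condition for every $F$ with $\lambda_{\min}\sum F_i\ge\varepsilon F$. The underlying curvature estimate extends the Guan–Ren–Wang estimate for convex solutions from $\sigma_k$ to a general class of concave curvature functions. If $F$ does not vanish identically on the boundary of the positive cone, we show that the non-strict convexity condition is necessary and sufficient for long-time existence. Without the sign condition, we prove smooth convergence outside a nowhere dense set of initial data, which contains at most countably many dilates of any hypersurface. This exceptional set can be nonempty.

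## 1. Introduction

### 1.1. Setting

Fix $n\ge2$ and $\beta>0$. Let
$$\mathcal K=\{u\in C^\infty(\mathbb S^n):\ u>0,\ \ b=b[u]:=D^2u+uI>0\},$$
with the $C^\infty$ topology. Its elements are the support functions of smooth, closed, uniformly convex hypersurfaces enclosing the origin. The point with outer normal $x$ is $X=ux+Du$. The eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $b$ are the principal radii. We put $\kappa_i=1/\lambda_i$, so $\kappa_1$ is the largest principal curvature. The elementary symmetric functions are normalized by $\sigma_k(1,\dots,1)=1$.

Let $G>0$ be smooth on $\Omega=\{(x,X)\in\mathbb S^n\times\mathbb R^{n+1}:\langle x,X\rangle>0\}$. We study the flow
$$u_t=\mathcal N[u]:=\big(G(x,X)F(b)^\beta-1\big)u,\qquad u(\cdot,0)=u_0\in\mathcal K. \tag{1}$$
Its stationary points solve the dual Orlicz Christoffel–Minkowski type equation
$$G(x,X)F(b)^\beta=1. \tag{2}$$

The assumptions on $F$ are those of [DL1]. We take $F$ smooth, since the conclusions are in $C^\infty$.

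- **(F1)** $F$ is smooth, positive, symmetric and 1-homogeneous on the positive cone $\Gamma_+$, with $F_i=\partial F/\partial\lambda_i>0$ and $F(1,\dots,1)=1$. The dual function $f(\kappa)=1/F(1/\kappa_1,\dots,1/\kappa_n)$ is concave.
- **(F2)** $f$ extends continuously by zero to $\partial\Gamma_+$.

Write $\mathbf 1=(1,\dots,1)$. The formula $F(\lambda)=\lim_{\tau\downarrow0}F(\lambda+\tau\mathbf 1)$ extends $F$ to $\overline\Gamma_+$. The extension is continuous, because $\lambda^j\to\lambda$ implies $(1-\tau)\lambda\le\lambda^j\le\lambda+\tau\mathbf 1$ for large $j$.

Put $\psi(x,X)=(\langle x,X\rangle G)^{1/(\beta+1)}$, and let $D_x$ denote differentiation on $\mathbb S^n$ with $X$ fixed. Consider the following conditions.

- **(i)** $\displaystyle\limsup_{s\to\infty}\max_x s^\beta G(x,sx)<1<\liminf_{s\to0}\min_x s^\beta G(x,sx)$.
- **(ii)** $D_x^2\psi+\psi I>0$ on $\Omega$.
- **(ii′)** $D_x^2\psi+\psi I\ge0$ on $\Omega$.
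- **(iii)** $\mathcal N[u_0]\ge0$ everywhere, or $\mathcal N[u_0]\le0$ everywhere.

### 1.2. Previous results

**Theorem (Ding–Li [DL1, Theorem 1.2]).** *Assume (F1), (F2), (i), and either (ii) or $F=\sigma_n^{1/n}$. Then (1) has a smooth solution for all time. If (iii) also holds, a subsequence converges to a solution of (2).*

Ding and Li suggest that (ii) is necessary for every $F\neq\sigma_n^{1/n}$, on the evidence of an example of Ivaki [I] for $\sigma_k$. They also express the hope that (iii) can be removed. They remove it for certain variational, homogeneous or rotationally symmetric data.

Their later paper [DL2] treats star-shaped hypersurfaces. For general $G$ it again assumes convexity conditions in $\nu$ and a sign for the initial speed. Bryan, Ivaki and Scheuer [BIS] solve related equations by flows, in some cases with no condition on the anisotropy, and otherwise under conditions of constant-rank type.

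For the elliptic equation $f(\kappa)=G(\nu,X)$ with arbitrary $G$, Guan, Ren and Wang [GRW] proved a curvature bound for closed convex solutions when $f=\sigma_k^{1/k}$. They also showed that it fails for the quotients $\sigma_k/\sigma_l$, $1\le l<k$. Li, Ren and Wang [LRW] treated certain sums of the $\sigma_k$. Recent work of Yan [Y1] and Yang [Y2] replaces convexity by $k$-convexity when $2k\ge n$ and $2k>n$, respectively. These proofs rely on algebraic properties of the $\sigma_k$.

### 1.3. New results

Consider the following condition on $F$ alone:

- **(P)** There is $\varepsilon>0$ such that $\lambda_{\min}\sum_iF_i\ge\varepsilon F$ on $\Gamma_+$. Equivalently, $\sum_if_i\kappa_i^2\ge\varepsilon f\kappa_{\max}$.

An inequality of this form appears in Gerhardt's class $(K^*)$ [G], together with a logarithmic concavity condition that we do not need.

If $F_0$ is any function satisfying (F1) and $0<\theta\le1$, then $F=\sigma_n^{\theta/n}F_0^{1-\theta}$ satisfies (F1), (F2) and (P), with $\varepsilon=\theta/n$. So every function allowed in [DL1] is a locally uniform limit of functions satisfying (P).

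**Theorem A.** *Assume (F1), (F2), (i), and either (P) or (ii).*

1. *For every $u_0\in\mathcal K$, the flow (1) has a unique smooth solution for all $t\ge0$. The quantities $u$, $1/u$, $b^{-1}$ and all derivatives of $u$ are bounded independently of $t$.*
2. *Let $\mathcal E$ be the set of $u_0\in\mathcal K$ for which $u(\cdot,t)$ does not converge in $C^\infty$, as $t\to\infty$, to a solution of (2) in $\mathcal K$. Then $\mathcal E$ is nowhere dense. For every $u_0\in\mathcal K$, the set $\{s>0:su_0\in\mathcal E\}$ is at most countable.*
3. *If (iii) holds, then $u_0\notin\mathcal E$. If $s\mapsto s^\beta G(x,sX)$ is nonincreasing for all $(x,X)\in\Omega$, then $\mathcal E=\emptyset$.*

This contains the theorem of Ding and Li. Under (P), nothing beyond (i) is required of $G$, so (ii) is unnecessary for a large class of functions other than $\sigma_n^{1/n}$. To my knowledge, the curvature estimate is new even in the stationary case.

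**Theorem B.** *Assume (F1) and (P). If $u\in\mathcal K$ solves $f(\kappa)=G(x,X)$ and $C_0^{-1}\le u\le C_0$, then $\kappa_1\le C$. The constant depends only on $n,f,C_0$, and on $\inf G$ and $\|G\|_{C^2}$ over*
$$\Omega_0=\{(x,X):\langle x,X\rangle\ge C_0^{-1},\ |X|\le C_0\}.$$
*If also (F2) holds and $G$ satisfies (i) with $\beta=1$, then the equation has a solution in $\mathcal K$.*

Since $\kappa_1\,\partial\sigma_k/\partial\kappa_1\ge\frac kn\sigma_k$ on $\Gamma_+$, the case $f=\sigma_k^{1/k}$ recovers the estimate of [GRW] for uniformly convex hypersurfaces.

The last theorem shows how far the remaining hypotheses are needed.

**Theorem C.** *Throughout, $F$ satisfies (F1) and (F2), and $G$ satisfies (i).*

1. *If (ii′) holds, every solution of (1) exists for all time. If $F(0,1,\dots,1)>0$ and (ii′) fails at one point, then for some $u_0\in\mathcal K$ the curvature becomes unbounded in finite time.*
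2. *In Theorem A, (ii) cannot be replaced by (ii′). There are $F,\beta,G$ satisfying (ii′) for which $\max\kappa_1\to\infty$ as $t\to\infty$ along every solution.*
3. *For every $F$ and $\beta$, there is a $G$ satisfying (ii) for which (1) has a nonconstant time-periodic solution. No subsequence of this solution converges to a solution of (2).*

For example, consider
$$F=\prod_{k=1}^n(\sigma_k/\sigma_{k-1})^{\theta_k},\qquad \theta_k\ge0,\quad \sum_k\theta_k=1,\quad\theta_1>0.$$
This family contains every $\sigma_k^{1/k}$. If $\theta_n>0$, then (P) holds with $\varepsilon=\theta_n/n$. If $\theta_n=0$, then $F(0,1,\dots,1)>0$. Hence, under (i), all solutions are global **if and only if** $\theta_n>0$ or (ii′) holds.

One case is left open. If $F$ vanishes on $\partial\Gamma_+$ but violates (P), I do not know whether (ii′) is needed for long-time existence.

**Sources of the ideas.** Section 3 follows the strategy of Caffarelli's localization theorem [C], with a barrier adapted to (P). The test function in Section 4 is modelled on that of Sheng, Urbas and Wang [SUW], with a mollified normal field in place of a fixed direction. Generic convergence and eventual monotonicity for monotone semiflows go back to Hirsch [H] and Poláčik [Po]; Section 5 gives a direct proof for (1). The formation of ridges in Section 6.1 is the mechanism behind the examples in [AMZ] and [I].

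## 2. Evolution equations

Equation (1) is parabolic on the open convex set $\mathcal K$. We use the standard consequences: short-time existence, uniqueness, smooth dependence on initial data, and the strong comparison principle. In this section only (F1) is required of $F$.

We compute in an orthonormal frame $e_i$ that diagonalizes $b$ at the point considered. Subscripts on functions on $\mathbb S^n$, and additional subscripts on $b$, denote covariant derivatives. The tensor $b_{ijk}$ is totally symmetric. Put
$$S=u_t+u=\psi^{\beta+1}F^\beta,\qquad a^{ij}=\frac{\beta S}{F}\frac{\partial F}{\partial b_{ij}}=a_i\delta_{ij},$$
$$T=\sum_i a_i,\qquad R=\sum_i a_i\lambda_i^2,\qquad r=\tfrac12|X|^2 .$$
We have $F_i\lambda_i^2=F^2f_i$. Concavity and homogeneity give $\sum f_i\ge f(\mathbf 1)=1$. Hence
$$\sum_ia_i\lambda_i=\beta S,\qquad R\ge\beta SF. \tag{3}$$

Let $Y=(\beta+1)D_x\log\psi$ and $Z=(\beta+1)\nabla_X\log\psi$, and define
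$$\mathcal Lw=w_t-a^{ij}w_{ij}-S\langle Z,Dw\rangle .$$
We have
$$X_i=\lambda_ie_i,\qquad X_{ii}=\sum_kb_{iik}e_k-\lambda_ix,\qquad X_t=Sx+DS-X,$$
$$S_k=\sum_ia_ib_{iik}+S\langle Y+\lambda_kZ,e_k\rangle,\qquad \partial_tb=b[S]-b.$$
Writing $Z^\top$ for the part of $Z$ orthogonal to $x$, these identities give
$$\begin{gathered}\mathcal Lx=Tx-SZ^\top,\qquad \mathcal LX=(\beta+1)Sx+SY-X,\\ \mathcal LS=S\big(T-\beta+\langle Z,Sx-X\rangle\big).\end{gathered} \tag{4}$$

The following bounds are in [DL1]. We include a short proof.

**Lemma 1.** *Under (i), there is a constant $C_0$, independent of the time of existence, such that*
$$C_0^{-1}\le u,\ |X|,\ F,\ S\le C_0. \tag{5}$$

*Proof.* At a spatial maximum of $u$ we have $X=ux$ and $b\le uI$. Thus $u_t\le(u^\beta G(x,ux)-1)u$, which is negative if $u$ is large. The minimum is treated in the same way. Since $u\le|X|\le\max u$, the pair $(x,X)$ stays in a compact subset of $\Omega$. So $Y$ and $Z$ are bounded, and $S$ is comparable to $F^\beta$. From (3), (4) and $u=\langle x,X\rangle$ we obtain
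$$\mathcal Lu=Tu+O(1+S),\qquad \mathcal Lr=-R-|X|^2+O(S). \tag{6}$$

At a minimum of $\log S-Ar$ attained at a positive time,
$$0\ge\mathcal L(\log S-Ar)\ge A|X|^2-C-C(1+A)S.$$
For large fixed $A$, this bounds $S$ from below.

Next fix $\tau>0$ so small that $\omega=u-\tau r\ge u/2$. At a maximum of $S/\omega$ attained at a positive time,
$$0\le\frac{\mathcal LS}S-\frac{\mathcal L\omega}\omega\le T\Big(1-\frac u\omega\Big)+C(1+S)-\frac{\tau R}\omega\le C(1+S)-cSF.$$
This bounds $S$ from above. ∎

The rest of this section uses only (5), and not (i). Note that $\lambda_1\le F\le C_0$. The point of the next lemma is that the unfavourable gradient term involves only the direction $e_1$.

**Lemma 2.** *Assume (5) and let $\chi$ be smooth. Suppose that $\log\kappa_1-\chi$ attains its maximum over $\mathbb S^n\times[0,t_0]$ at $(x_0,t_0)$, with $t_0>0$. Then at that point*
$$\mathcal L\chi\le-\mathcal H\kappa_1+T+C+a_1\chi_1^2, \tag{7}$$
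*where $C$ does not depend on $\chi$, and*
$$\mathcal H=(\beta+1)\frac S\psi\big(D_x^2\psi(e_1,e_1)+\psi\big).$$

*Proof.* A constant multiple $\varphi$ of $e^{-\chi}$ touches $\lambda_1$ from below at $(x_0,t_0)$. Let $m$ be the multiplicity of $\lambda_1$ there. By [BCD, Lemma 5], whose proof applies to any symmetric 2-tensor,
$$b_{kli}=\varphi_i\delta_{kl}\quad(k,l\le m),\qquad b_{11ii}\ge\varphi_{ii}+2\sum_{l>m}\frac{b_{1il}^2}{\lambda_l-\lambda_1}. \tag{8}$$
Also $\varphi_t\ge\partial_tb_{11}=S_{11}+S-\lambda_1$.

Let $\Psi(x,t)=\psi(x,X(x,t))$ and $\Theta(b)=-1/F(b)=-f(b^{-1})$. Then $S=\Psi^{\beta+1}(-\Theta)^{-\beta}$. The function $(p,q)\mapsto p^{\beta+1}q^{-\beta}$ is convex for $p,q>0$, so
$$S_{11}+S\ge(\beta+1)\frac S\Psi(\Psi_{11}+\Psi)+\beta SF\,D_1D_1\Theta-\beta S. \tag{9}$$
By the chain rule and $b_{11k}=\varphi_k$, the first term on the right equals
$$\mathcal H+S\langle Z,D\varphi\rangle+O(\lambda_1).$$
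Let $\mathcal Q$ be the quadratic form $\beta SF\,d^2\Theta$ on symmetric matrices. The commutation formula $b_{ii11}=b_{11ii}+\lambda_i-\lambda_1$ and (3) give
$$\beta SF\,D_1D_1\Theta-\beta S=\sum_ia_ib_{11ii}-T\lambda_1+\mathcal Q(D_1b). \tag{10}$$

We need two facts about $\mathcal Q$. First, $f$ is concave as a function of matrices, so differentiating $-f(b^{-1})$ twice gives
$$\mathcal Q(\xi)\ge-2\sum_{i,l}\frac{a_i\xi_{il}^2}{\lambda_l}.$$
Second, by the standard formula for second derivatives of a symmetric function of eigenvalues [A, §5], an entry $\xi_{1l}=\xi_{l1}$ with $l>m$ enters $\mathcal Q(\xi)$ only through the term $2\frac{a_l-a_1}{\lambda_l-\lambda_1}\xi_{1l}^2$.

By (8) and the symmetry of $b_{ijk}$, the rows $2,\dots,m$ of $D_1b$ vanish. Separate the entries $(1,l)$ and $(l,1)$ with $l>m$, and apply the first fact to the remaining matrix. This yields
$$\mathcal Q(D_1b)\ge-\frac{2a_1\varphi_1^2}{\lambda_1}-2\sum_{i,l>m}\frac{a_ib_{1il}^2}{\lambda_l}+2\sum_{l>m}\frac{a_l-a_1}{\lambda_l-\lambda_1}b_{11l}^2 .$$
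Now multiply the inequality in (8) by $a_i$ and sum over $i$. The terms with $i>m$ dominate the middle sum above. The terms with $i=1$ cancel the contribution of $-a_1$ to the last sum. Therefore
$$\sum_ia_ib_{11ii}+\mathcal Q(D_1b)\ge\sum_ia_i\varphi_{ii}-\frac{2a_1\varphi_1^2}{\varphi}.$$
Together with (9) and (10), this gives
$$\mathcal L\varphi\ge\mathcal H-(T+C)\varphi-2a_1\varphi\chi_1^2.$$
Since $\mathcal L\varphi=-\varphi\big(\mathcal L\chi+\sum a_i\chi_i^2\big)$ and $\varphi=1/\kappa_1$ at the point, (7) follows. ∎

## 3. A modulus of continuity for the normal

Assume (F1) and (P). We may take $\varepsilon\le\frac12$. Integrating
$$\frac d{ds}\log F(\lambda+s\mathbf 1)\ge\frac\varepsilon{\lambda_{\min}+s}$$
gives, for every positive definite matrix $Q$ and every $s>0$,
$$F(Q+sI)\ge\Big(\frac s{\lambda_{\min}(Q)}\Big)^{\varepsilon}F(Q). \tag{11}$$

Consider the convex bodies whose support functions $u\in\mathcal K$ satisfy $C_0^{-1}\le u\le C_0$ and $C_0^{-1}\le F(b[u])\le C_0$. Let $\mathcal C$ be the closure of this family in the Hausdorff metric. It is compact by Blaschke's selection theorem.

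**Lemma 3.** *Every boundary point of every $K\in\mathcal C$ has a unique outer unit normal.*

*Proof.* Let $K_j\to K$ be smooth bodies from the family. Write $h_K$ for the 1-homogeneous support function. Suppose that $X_0\in\partial K$ has two outer unit normals. Put $e=X_0/|X_0|$, and for $y\in e^\perp\cong\mathbb R^n$ define
$$v(y)=h_K(e+y)-|X_0|,\qquad v_j(y)=h_{K_j}(e+y)-|X_0| .$$
The function $v$ is convex and nonnegative, $v(y)\ge|y|/C_0-C_0$, and $v_j\to v$ locally uniformly. Every outer normal at $X_0$ has positive inner product with $e$. Hence the compact set $E=\{v=0\}$ has diameter $\ell>0$.

Let $x=(e+y)/|e+y|$, and let $\pi$ be the orthogonal projection onto $x^\perp$. For $\xi\in e^\perp$,
$$D^2v_j(y)(\xi,\xi)=\frac{b[h_{K_j}](\pi\xi,\pi\xi)}{|e+y|},\qquad \frac{|\xi|}{|e+y|}\le|\pi\xi|\le|\xi| .$$
By the min–max principle, the ordered eigenvalues of $D^2v_j$ and $b[h_{K_j}]$ are comparable on bounded sets. So there is $\Lambda$, independent of $j$, such that
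$$\Lambda^{-1}\le F(D^2v_j)\le\Lambda\quad\text{on }\{v\le1\}. \tag{12}$$

*Step 1: the lower bound in (12).* For $0<h<1$ let $\Sigma=\{v\le h\}$. By John's lemma there is a quadratic $q(y)=\langle Q(y-y_h),y-y_h\rangle$, with $Q>0$, such that
$$\{q\le1\}\subset\Sigma\subset\{q\le n^2\}.$$
Since $E\subset\Sigma$, we have $\lambda_{\min}(Q)\le4n^2/\ell^2$.

The function $v-2hq$ is nonnegative at $y_h$ and at most $-h$ on $\{q=1\}$. So for large $j$, the function $v_j-2hq$ has a local maximum in $\{q<1\}$. There $D^2v_j\le4hQ$, and hence $4hF(Q)\ge\Lambda^{-1}$. By (11),
$$hF(Q+sI)\ge c_1s^\varepsilon\quad\text{for all }s>0, \tag{13}$$
where $c_1>0$ is independent of $h$.

*Step 2: the upper bound in (12).* Let $\rho_h=\max_\Sigma|y|$, $d=\rho_h^2-|y|^2$ and $g=n^2-q$. Both $d$ and $g$ are nonnegative on $\Sigma$ and positive in its interior. Define
$$w=h-Ah\,d^{\varepsilon}g^{1-\varepsilon}.$$
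Since $(d,g)\mapsto d^\varepsilon g^{1-\varepsilon}$ is concave, in the interior of $\Sigma$ we have
$$D^2w\ge2Ah\,d^\varepsilon g^{1-\varepsilon}\Big(\frac\varepsilon dI+\frac{1-\varepsilon}gQ\Big)\ge2\varepsilon Ah\Big(\frac dg\Big)^{\varepsilon}\Big(Q+\frac gdI\Big).$$
By (13), $F(D^2w)\ge2\varepsilon Ac_1$. Fix $A$, independently of $h$, so that $2\varepsilon Ac_1>\Lambda$. By (12), $w-v_j$ then has no interior maximum in $\Sigma$. On $\partial\Sigma$ we have $w\le h=v$. Letting $j\to\infty$ gives $w\le v$ on $\Sigma$.

Choose $p\in E$ of maximal norm. Then
$$0=v(p)\ge w(p)\ge h\big(1-An^2(\rho_h^2-|p|^2)^\varepsilon\big).$$
As $h\downarrow0$, the compact sets $\Sigma$ decrease to $E$, so $\rho_h\to|p|$. The right side is therefore positive for small $h$, a contradiction. ∎

**Lemma 4.** *Let $u$ solve (1) on $[0,t_1]$ and satisfy (5). For each $\delta>0$ there is a smooth vector field $V(X,t)$ on $\{C_0^{-1}\le|X|\le C_0\}\times[0,t_1]$ such that*
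$$|V|\le1,\qquad\|V\|_{C^2}\le C_\delta,\qquad\langle x,V(X(x,t),t)\rangle\ge1-\delta .$$
*The constant $C_\delta$ depends only on $\delta,n,F,C_0$. If $u$ is stationary, $V$ is independent of $t$.*

*Proof.* For $K\in\mathcal C$ and $X\ne0$, let $N_K(X)$ be the outer unit normal at the point of $\partial K$ on the ray through $X$. Limits of outer normals are outer normals. So by Lemma 3, the map $(K,X)\mapsto N_K(X)$ is continuous. It is therefore uniformly continuous on the compact set $\mathcal C\times\{(2C_0)^{-1}\le|X|\le2C_0\}$.

The bodies $K_t$ of the flow lie in $\mathcal C$, and $|u_t|\le C_0$. Hence $N_{K_t}(X)$ has a modulus of continuity in $(X,t)$ that depends only on $n,F,C_0$. Extend it to be constant in $t$ for $t\le0$ and for $t\ge t_1$. Mollify at a scale for which the result $V$ satisfies $|V-N_{K_t}|\le\delta$. Since $N_{K_t}(X(x,t))=x$, the claims follow. ∎

## 4. Curvature estimates and long-time existence

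Let $u$ solve (1) on $[0,t_1]$ and satisfy (5). All constants below are independent of $t_1$.

### 4.1. The estimate under (P)

Let $\delta\in(0,\frac14)$, to be chosen, and take $V$ from Lemma 4. Put
$$\zeta=\langle x,V(X,t)\rangle-1+2\delta\in[\delta,2\delta].$$
The chain rule gives
$$\begin{aligned}\mathcal L\zeta={}&\langle\mathcal Lx,V\rangle+\Big\langle x,\ V_t+dV(\mathcal LX)-\sum_ia_i\lambda_i^2\,d^2V(e_i,e_i)\Big\rangle\\&-2\sum_ia_i\lambda_i\langle e_i,dV(e_i)\rangle .\end{aligned}$$
By (3)–(5), $\mathcal L\zeta\ge T/2-C_\delta(1+R)$. So there is a constant $A=A(\delta)$ with
$$\frac{\mathcal L\zeta}\zeta\ge\frac T{4\delta}-A(1+R).$$
Set $\chi=\log\zeta-Ar$. By (6), the terms containing $R$ cancel, and
$$\mathcal L\chi\ge\frac T{4\delta}+a_1\frac{\zeta_1^2}{\zeta^2}-C_\delta. \tag{14}$$
Moreover $r_1=\lambda_1u_1$ and $|\zeta_1|\le C_\delta$. Since $\lambda_1\le C_0$ and $a_1\lambda_1\le\beta S$,
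$$a_1\Big(\chi_1^2-\frac{\zeta_1^2}{\zeta^2}\Big)=a_1\lambda_1\Big(A^2\lambda_1u_1^2-2Au_1\frac{\zeta_1}\zeta\Big)\le C_\delta. \tag{15}$$

Suppose that $\log\kappa_1-\chi$ attains its maximum over $\mathbb S^n\times[0,t_1]$ at a positive time. At that point, (7), (14) and (15) give
$$\Big(\frac1{4\delta}-1\Big)T\le C_1\kappa_1+C_\delta,$$
where $C_1$ is an upper bound for $|\mathcal H|$ and is **independent of $\delta$**. By (P),
$$T\ge\varepsilon\beta S\kappa_1\ge\varepsilon\beta C_0^{-1}\kappa_1.$$
Fix $\delta$ so that $(\frac1{4\delta}-1)\varepsilon\beta C_0^{-1}\ge C_1+1$. Then $\kappa_1\le C_\delta$ at the maximum point. Since $\chi$ is bounded, we conclude in all cases that
$$\kappa_1\le C\big(1+\max\kappa_1(\cdot,0)\big). \tag{16}$$

**Proof of the estimate in Theorem B.** A solution of $f(\kappa)=G$ is a stationary solution of (1) with $\beta=1$. It satisfies (5) with a constant controlled by the stated data. The function $\chi$ is then independent of time, so the maximum above is attained at a positive time. Hence $\kappa_1\le C$, with no dependence on initial data. ∎

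### 4.2. The estimate under (ii) or (ii′)

Take $\chi=\log u+At$, as in [DL1] when $A=0$. By (6),
$$\mathcal L\chi\ge A+T-C+a_1\chi_1^2.$$
At a maximum of $\log\kappa_1-\chi$ attained at a positive time, Lemma 2 therefore gives $\mathcal H\kappa_1\le C-A$.

Under (ii), $\mathcal H\ge c>0$ by compactness, and the choice $A=0$ gives (16). Under (ii′), $\mathcal H\ge0$, and a large $A$ forces the maximum to occur at $t=0$. In that case
$$\kappa_1\le Ce^{At}. \tag{17}$$

### 4.3. Higher regularity

Suppose that $\kappa_1$ is bounded on the maximal interval of existence. Since $f(\kappa)=1/F\ge C_0^{-1}$, condition (F2) keeps $\kappa$ in a compact subset of $\Gamma_+$.

By (4), $S$ then solves a uniformly parabolic linear equation with bounded coefficients. The Krylov–Safonov estimate [K] bounds a Hölder norm of $S$ away from $t=0$. So each time slice satisfies
$$f(\kappa)=(\psi^{\beta+1}/S)^{1/\beta}$$
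with a uniformly Hölder right-hand side.

In local graph coordinates this is a uniformly elliptic equation, concave in the Hessian, with Hölder coefficients. To define the operator on all symmetric matrices, replace $f$ by the infimum of its tangent planes over the relevant compact set. The Evans–Krylov and Caffarelli estimates [CC, Theorems 6.6 and 8.1] give a uniform $C^{2,\alpha}$ bound for the time slices, and hence for $u(\cdot,t)$.

Interpolation with $|u_t|\le C_0$ shows that $D^2u$ is also Hölder continuous in time. Parabolic Schauder estimates now bound all derivatives, so the maximal interval is $[0,\infty)$.

With (16), this proves **Theorem A(1)**. The bounds are uniform for $u_0$ in a compact subset of $\mathcal K$. With (17), which bounds $\kappa_1$ on finite intervals, it proves the **first assertion of Theorem C(1)**.

## 5. Convergence

We prove Theorem A(2) and A(3). By A(1), if $u(\cdot,t)$ converges pointwise or in $L^1$, then it converges in $C^\infty$ to an element of $\mathcal K$. The limit is stationary, because $u_t=\mathcal N[u]$ converges and $u$ is bounded.

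Let $\mathcal U\subset\mathcal K$ be the set of initial data for which $u_t(\cdot,t)$ has no zero at some time $t\ge0$. This set is open. The function $u_t$ solves the linearized equation, so once it has a sign it keeps that sign. Hence the solution converges if $u_0\in\mathcal U$, or if (iii) holds.

**Step 1: an estimate outside $\mathcal U$.** Fix $u_0\in\mathcal K$ and a compact interval $J\subset(0,\infty)$. For $s\in J$, let $u^s$ be the solution starting at $su_0$. Both $w=\partial_su^s$ and $u^s_t$ solve the linearized equation
$$z_t=a^{ij}z_{ij}+\xi^iz_i+cz.$$
By A(1), this equation is uniformly parabolic, and its coefficients are bounded together with their derivatives, uniformly in $s\in J$ and $t\ge0$. Since $w(\cdot,0)=u_0$, we have $w>0$.

For $t\ge2$, the interior gradient estimate, the maximum principle and the Harnack inequality [K] give, in turn,
$$\max|Dw(\cdot,t)|\le C\max_{\mathbb S^n\times[t-1,t]}w\le C\max w(\cdot,t-1)\le C\min w(\cdot,t).$$
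Thus $|Dw|\le Cw$. For $t\le2$ the same bound holds by compactness.

The quotient $q=u_t^s/w$ therefore solves
$$q_t=a^{ij}q_{ij}+\big(\xi^i+2a^{ij}w_j/w\big)q_i,$$
an equation with bounded coefficients and no zeroth-order term. The Harnack inequality, applied to $q-\min q(\cdot,t)$ and to $\max q(\cdot,t)-q$, shows that the oscillation of $q$ decreases by a fixed factor over each unit time interval. Hence $\operatorname{osc}q(\cdot,t)\le C_2e^{-\gamma t}$ for some $\gamma>0$.

If $su_0\notin\mathcal U$, then $q(\cdot,t)$ has a zero for every $t$. Consequently
$$|u^s_t|\le C_2e^{-\gamma t}\,\partial_su^s\qquad\text{for }s\in J\text{ with }su_0\notin\mathcal U. \tag{18}$$

**Step 2: countably many exceptions.** The functions $u^s$ are uniformly bounded. Integrating first in $s$ gives
$$\int_J\int_0^\infty\int_{\mathbb S^n}e^{-\gamma t}\,\partial_su^s\,dx\,dt\,ds<\infty .$$
By (18), for almost every $s\in J$ either $su_0\in\mathcal U$ or $\int_0^\infty\|u_t^s\|_{L^1}\,dt<\infty$. So $u^s$ converges for almost every $s$.

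Let $\underline u^s$ and $\overline u^s$ be the pointwise lower and upper limits of $u^s(\cdot,t)$ as $t\to\infty$. Both are Lipschitz functions. Between any two parameters $s<s'$ there is a convergent one, so comparison gives $\overline u^s\le\underline u^{s'}$. The open intervals
$$\Big(\int_{\mathbb S^n}\underline u^s,\ \int_{\mathbb S^n}\overline u^s\Big),\qquad s\in J,$$
are therefore pairwise disjoint. Such an interval is nonempty exactly when $su_0\in\mathcal E$, so this happens for at most countably many $s\in J$. Exhausting $(0,\infty)$ by compact intervals proves the countability assertion.

**Step 3: $\mathcal E$ is nowhere dense.** The boundary of the open set $\mathcal U$ is nowhere dense. So it suffices to show that the solution converges whenever $u_0\notin\overline{\mathcal U}$.

For such $u_0$, (18) holds for all $s$ in an open interval $I\ni1$. Put $\mu(t)=C_2e^{-\gamma t}/\gamma$. By (18), for $s\in I$ and large $t$, the function $u^{s+\mu(t)}(\cdot,t)$ is nonincreasing in $t$, and $u^{s-\mu(t)}(\cdot,t)$ is nondecreasing in $t$. Given $s<s'$ in $I$, choose $t_1$ with $2\mu(t_1)<s'-s$. For all $t\ge t_1$ we then have
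$$u^s(\cdot,t)\le u^{s+\mu(t_1)}(\cdot,t_1)<u^{s'-\mu(t_1)}(\cdot,t_1)\le u^{s'}(\cdot,t).$$
Hence the strict inequality $\overline u^s<\underline u^{s'}$ holds.

Choose convergent parameters $s_j\in I$ strictly decreasing to $1$, and call the limits $v_j$. The $v_j$ are strictly decreasing. By the uniform bounds, they converge smoothly to a stationary $v\in\mathcal K$, and $\overline u^1\le v<v_j$.

Suppose that $u^1(\cdot,t)$ does not converge to $v$. Then it has a subsequential limit $p\in\mathcal K$ with $p\le v$ and $p\ne v$. By the strong comparison principle, the solution starting at $p$ is strictly below $v$ at time $1$. By continuous dependence, $u^1(\cdot,t_2)<v$ for some $t_2$, and then $u^{s_j}(\cdot,t_2)<v$ for large $j$. Comparison gives $v_j\le v$, a contradiction. This proves A(2).

**Step 4: the monotone case.** If $s^\beta G(x,sX)$ is nonincreasing in $s$, then $\mathcal N[su]\le s\mathcal N[u]$ for $s\ge1$. So $su^1$ is a supersolution, and $u^s\le su^1$. It follows that $\partial_su^s|_{s=1}\le u^1\le C_0$. Either $u_0\in\mathcal U$, or (18) gives $|u_t^1|\le Ce^{-\gamma t}$. In both cases the solution converges.

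This completes the proof of Theorem A. The existence statement in Theorem B is the case $\beta=1$. ∎

## 6. Sharpness

### 6.1. Necessity of (ii′)

We complete the proof of Theorem C(1). Assume $c_0=F(0,1,\dots,1)>0$. Suppose that
$$D_x^2\psi(e_1,e_1)+\psi<0\quad\text{at }(x_0,X_0)\in\Omega,$$
for some unit vector $e_1\perp x_0$. Let $\gamma(\theta)=x_0\cos\theta+e_1\sin\theta$ and $p(\theta)=\psi(\gamma(\theta),X_0)$. Then $p''(0)+p(0)<0$.

*A body with a ridge through $X_0$.* Let $\eta$ be the unit vector in the direction of $p(0)x_0+p'(0)e_1$, and put $\ell(\theta)=\langle\gamma(\theta),\eta\rangle$. Then
$$\ell(0)>0,\qquad \ell''+\ell=0,\qquad(p/\ell)'(0)=0.$$
Let $a\in\operatorname{span}(x_0,e_1)$ be a unit vector orthogonal to $\eta$. The unit $n$-disc with centre $X_0-\eta$ and normal $a$ has support function
$$h_1(x)=\langle X_0-\eta,x\rangle+|x-\langle x,a\rangle a| .$$
This function is smooth on $\mathbb S^n\setminus\{\pm a\}$. At $x=\gamma(\theta)$ with $\theta$ small, it has $X=X_0$ and radii $(0,1/\ell,\dots,1/\ell)$.

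The points $0$ and $X_0-\eta$ lie in the open half-space $\{\langle x_0,\cdot\rangle<\langle x_0,X_0\rangle\}$. Choose a closed ball in this half-space that contains both points in its interior, and let $h_2>0$ be its support function. Then $h_1/h_2>1$ at $x_0$, and $h_1/h_2<1$ at $\pm a$.

Let $\vartheta$ be a smooth convex function equal to $\max(1,s)$ outside a sufficiently small neighbourhood of $s=1$. Define
$$h=h_2\,\vartheta(h_1/h_2)=\sup_s\big[(\vartheta(s)-s\vartheta'(s))h_2+\vartheta'(s)h_1\big].$$
The coefficients in the supremum are nonnegative, so $h$ is a support function. It is positive, equals $h_2$ near $\pm a$, and equals $h_1$ near $x_0$. In particular it is smooth, and $h+\tau\in\mathcal K$ for all $\tau>0$.

*The initial speed violates convexity.* Extend $F$ to all symmetric matrices by replacing the eigenvalues with their positive parts. This extension is continuous and monotone. So $\mathcal N$ is a continuous map from positive $C^2$ functions to $C^0$.

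For small $\theta$,
$$S_0(\theta):=(\mathcal N[h]+h)(\gamma(\theta))=c_0^\beta\,\ell\,(p/\ell)^{\beta+1}.$$
At $\theta=0$ this gives
$$S_0''+S_0=(\beta+1)S_0\,\frac{p''+p}p<0.$$
For a small fixed $\theta>0$, define the linear functional
$$\mathcal J(w)=w(\gamma(\theta))+w(\gamma(-\theta))-2\cos\theta\;w(x_0).$$
It is nonnegative on support functions, and $|\mathcal J(w)|\le4\|w\|_\infty$. Moreover $\mathcal J(h)=0$ and $\mathcal J(\mathcal N[h])=-\mu$ for some $\mu>0$.

*Barriers.* Let $\sigma=\mu/24$, and choose a smooth $g$ with $|g-\mathcal N[h]|<\sigma$. Put
$$\phi^\pm=h\pm2\tau+t(g\pm2\sigma).$$
There are $t_0,\tau_0>0$ such that $\phi^\pm>0$ and $|\mathcal N[\phi^\pm]-\mathcal N[h]|<\sigma$ for $0\le t\le t_0$ and $0<\tau\le\tau_0$. Then $\phi^+$ is a strict supersolution and $\phi^-$ is a strict subsolution.

Take $\tau<\min(\tau_0,\mu t_0/16)$, and suppose that the solution $u$ starting at $h+\tau$ exists in $\mathcal K$ on $[0,t_0]$. By the monotonicity of $F$, it has no first point of contact with $\phi^\pm$. So $\phi^-<u<\phi^+$, and
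$$|u(\cdot,t_0)-h-t_0\mathcal N[h]|\le2\tau+3\sigma t_0 .$$
It follows that
$$0\le\mathcal J(u(\cdot,t_0))\le-\mu t_0+8\tau+12\sigma t_0<0,$$
a contradiction. The maximal time of existence is therefore finite. By Section 4.3, $\kappa_1$ is unbounded. ∎

### 6.2. Proof of Theorem C(2)

For a unit vector $e$ and $z=\langle x,e\rangle$, the matrix $b[k(z)]$ has eigenvalues
$$k-zk'+(1-z^2)k''\quad\text{(once)},\qquad k-zk'\quad(n-1\text{ times}). \tag{19}$$

Take $F=(\frac1n\sum\lambda_i^2)^{1/2}$, which satisfies (F1) and (F2). Let $h=2-z^2$. By (19), its radii are $3z^2$ and $2+z^2$. So $h$ is a support function, but $h\notin\mathcal K$. The function
$$m=hF(b[h])=\frac{4-z^4}{\sqrt n}\Big(n-1+\frac{9z^4}{(2+z^2)^2}\Big)^{1/2}$$
is smooth and positive on $[-1,1]$, and $m=m(0)+O(z^4)$.

Put $\alpha=\beta/(\beta+1)$ and
$$\psi(x)=h\,m^{-\alpha},\qquad G=\frac{\psi^{\beta+1}}{\langle x,X\rangle}.$$
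The difference $m(0)^\alpha\psi-h$ equals $\alpha z^4$ times a smooth function of $(\alpha,z)$. By (19), the eigenvalues of $m(0)^\alpha b[\psi]$ are $3z^2+O(\alpha z^2)$ and $2+z^2+O(\alpha)$. So (ii′) holds for small $\beta$. Condition (i) holds for $\beta<1$.

With this choice the flow reads
$$u_t=h\,\frac{F(b[u])^\beta}{F(b[h])^\beta}-u.$$
By the monotonicity of $F$ on $\overline\Gamma_+$, the function $M(t)=\max(u/h)$ satisfies $M'\le M^\beta-M$ almost everywhere. The minimum of $u/h$ satisfies the reverse inequality. Hence every solution converges uniformly to $h$.

If $b[u]\ge cI$ with $c>0$ along a sequence of times tending to infinity, then $h-c$ would be a support function, which is false. Thus $\max\kappa_1\to\infty$. ∎

### 6.3. Proof of Theorem C(3)

We first construct $G_0$ that satisfies (i) and (ii) and equals $1$ near $\{X=x\}$. Let $\alpha=1/(\beta+1)$. Define $k$ on $[0,1]$ by
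$$k(1)=1,\qquad k'(1)=\alpha,\qquad k''=\vartheta(z)\,(z^\alpha)'',$$
where $0\le\vartheta\le1$ is a smooth cutoff equal to $1$ near $z=1$. Then $k=z^\alpha$ near $1$. As the support of $\vartheta$ shrinks to $\{1\}$, the function $k$ tends uniformly to $1-\alpha+\alpha z$, and both expressions in (19) tend uniformly to $1-\alpha>0$. Fix $\vartheta$ so that $k$ and both expressions are positive.

Let $g>0$ be smooth on $(0,\infty)$, with $g=1$ near $1$ and $g(\rho)=\rho^{-\beta-1}$ near $0$ and $\infty$. Set
$$G_0(x,X)=g(|X|)\,\frac{k(z)^{\beta+1}}z,\qquad z=\frac{\langle x,X\rangle}{|X|}.$$
The corresponding $\psi$ is $(|X|g(|X|))^\alpha k(z)$, so (ii) holds by (19). Condition (i) holds by the choice of $g$. Also $G_0=1$ on $\{|X-x|\le\rho_0\}$, for some $\rho_0\in(0,1)$.

Let $W$ be any smooth vector field on $\mathbb R^{n+1}$ with compact support in $\{|p|<\rho_0\}$. Put
$$G=G_0+\tau\,\frac{\langle x,W(X-x)\rangle}{\langle x,X\rangle}.$$
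The perturbation has compact support in $\Omega$. So for small $\tau>0$, the function $G$ is positive and satisfies (i) and (ii).

The unit sphere with centre $p$, where $|p|<\rho_0$, has $u=1+\langle p,x\rangle$, $b=I$ and $X=x+p$. Hence $\mathcal N[u]=\tau\langle x,W(p)\rangle$. Therefore
$$u=1+\langle p(t),x\rangle\ \text{ solves (1)}\quad\Longleftrightarrow\quad p'=\tau W(p).$$

Choose $W$ to agree near the origin with a nonzero infinitesimal rotation. We obtain unit spheres whose centres move periodically on a circle. None of these spheres is stationary, so no subsequence converges to a solution of (2). ∎

Since $W$ was arbitrary, the flow of every compactly supported smooth vector field on $\mathbb R^{n+1}$ occurs, after rescaling space and time, inside a flow (1) satisfying (i) and (ii).
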